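\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[colorlinks]{hyperref}

\setenumerate{label=(\roman*)}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
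\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inp}{in}

\title{Generating trivial cofibrations for dendroidal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the operadic, covariant and stable model structures on dendroidal
sets each require exactly continuum many generating trivial cofibrations, however
large the generators are allowed to be. The operadic lower bound rests on a weight argument, phrased in terms of the
dendroidal necklaces of Bonventre and Pereira, which we use to force a trivial
cofibration to contain a prescribed infinite family of tree shapes.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Dendroidal sets}, due to Moerdijk and Weiss \cite{MW07}, are presheaves on a
category $\Omega$ of trees. They extend simplicial sets by allowing operations with
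any number of inputs. As with simplicial sets, filling conditions for horns single
out the objects of homotopical interest, and each of the standard conditions
describes the fibrant objects of a model structure.

There are three such structures on $\dSet=\mathsf{Set}^{\Omega^{op}}$, each a left
Bousfield localization of the one before.
\begin{equation}\label{THREE EQ}
\dSet_{\mathrm{operadic}}\longrightarrow
\dSet_{\mathrm{covariant}}\longrightarrow
\dSet_{\mathrm{stable}}
\end{equation}
The first, due to Cisinski and Moerdijk \cite{CM11}, models $\infty$-operads and is
Quillen equivalent to simplicial operads \cite{CM13b}. The second, due to Heuts
\cite{Heu11,HM22}, models $E_\infty$-spaces. The third, due to Ba\v{s}i\'c and
Nikolaus \cite{BN14}, models connective spectra. The first is the counterpart of the
Joyal model structure, and the other two are counterparts of the Kan--Quillen model
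structure.

In all three the generating cofibrations are the boundary inclusions of trees. The
generating \emph{trivial} cofibrations, on the other hand, are only obtained from a
cardinality argument, cf.\ \cite[Ch.~9]{HM22}, so that one has no list of tests for
recognizing a fibration with an arbitrary target. The literature uses two
substitutes. One is to generate the trivial cofibrations from anodyne maps by
allowing cancellation, as in \cite[Prop.~3.16]{CM11} and \cite[\S3.8]{HHM16}. The
other is to use ``pseudo-generating'' sets, which only detect fibrations with fibrant
target, as in \cite{DH25}. For the Joyal model structure, the problem of describing
generators is recorded by Stevenson \cite[\S1]{Ste18}, and Campbell \cite{Cam19}
refuted a natural candidate description of the fibrations.

The goal of this paper is to decide whether the structures in \eqref{THREE EQ} can be
generated by a countable list of maps, such as the horns together with further
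families indexed by finite data. They cannot, and we determine the exact number of
maps needed. We know of no lower bound on this number in the literature.

Our tool in the operadic case is a weight argument, phrased using the notion of \emph{dendroidal necklace}, introduced
by Bonventre and Pereira \cite{BP20} as an extension of work of Dugger and Spivak
\cite{DS11}. A necklace in $X\in\dSet$ is a tree cut into subtrees, its \emph{beads},
together with a compatible choice of a dendrex of $X$ for each bead. It is shown in
\cite{BP20} that the operations of the operad $\tau X$ generated by $X$ are necklaces
in $X$, modulo maps of necklaces.

In terms of this description, we prove that certain beads must exist. If $K\to L$ is a
trivial cofibration, then every operation of $L$ is, up to isomorphisms of colors,
joined to a necklace in $K$ by a zigzag of necklaces in $L$. A map $L\to Y$ carries
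this zigzag to $Y$, and it preserves the shape of every bead. We build a $Y$ out of
the squares below, for $n\geq0$.
\begin{equation}\label{SQUARE EQ}
\begin{tikzcd}[row sep=14pt,column sep=28pt]
y_{n+2}\ar{rr}{\beta_{n+1}}\ar{dd}[swap]{\gamma_{n+1}}\ar{rd}{\delta_n}
&& y_{n+1}\ar{dd}{\gamma_n}\\
& z_n\ar{rd}{\varepsilon_n} &\\
c_{n+1}\ar{rr}[swap]{\alpha_n} && c_n
\end{tikzcd}
\end{equation}
The nodes are operations, and an arrow is a bead with two vertices, which exhibits its
target as a composite of its source with one further operation. The bottom row is
weakly equivalent to all of $Y$. However, a zigzag that starts at $y_n$ has to use
$\beta_n$, and so involves $y_{n+1}$. The same then applies to $y_{n+1}$, and so on.
Hence $L$ contains the shapes of almost all the $\beta_n$, and it contains no shape
that is absent from $Y$. Since these shapes can encode an arbitrary infinite set of
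even integers, no single $L$ can serve for more than countably many such $Y$.

\subsection{Main results}

We call a set $\J$ of trivial cofibrations \emph{generating} if every map with the
right lifting property against $\J$ is a fibration. No bound is placed on the size of
the objects occurring in $\J$.

\begin{mainthm}\label{THMA}
The least cardinality of a generating set of trivial cofibrations for the operadic
model structure on $\dSet$ is $2^{\aleph_0}$.
\end{mainthm}

In the following, a left Bousfield localization is called \emph{nontrivial} if some
map is not a weak equivalence.

\begin{mainthm}\label{THMB}
The least cardinality of a generating set of trivial cofibrations is also
$2^{\aleph_0}$ for the covariant and for the stable model structure on $\dSet$.
Moreover, no nontrivial left Bousfield localization of the stable model structure has
a generating set of smaller cardinality.
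\end{mainthm}

\begin{maincor}\label{CORC}
At least $2^{\aleph_0}$ generating trivial cofibrations are needed for the model
structure of complete dendroidal Segal spaces \cite{CM13a} and, for each finite group
$G$, for the model structure of $G$-$\infty$-operads on $\dSet^G$ \cite{Per18}.
\end{maincor}

\begin{remark}\label{SIMP REM}
These statements have no simplicial analogue. The Kan--Quillen model structure is
generated by the horns. Both it and the Joyal model structure are even generated by a
\emph{single} map. Indeed, a generator with nonempty source is a retract of the
coproduct of all the generators, since the other summands can be collapsed to a vertex.
In $\dSet$ no such collapse exists, because maps preserve the arities of operations.
\end{remark}

We now outline the proofs. Both lower bounds come from \emph{test families}
(Definition \ref{TEST DEF}). These are families of trivial cofibrations $i_M$, indexed
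by infinite sets $M$ of integers, such that any trivial cofibration which fails to
lift against $i_M$ determines $M$ up to a finite set. Exhibiting a non-invertible
trivial cofibration on the \emph{right} of a lifting problem is the device used in
\cite{Cam19} for inner horns.

In \S\ref{NECK SEC} we use weights to prove the forcing statement sketched above,
Proposition \ref{FORCE PROP}, and in \S\ref{OPER SEC} we build the operadic test
family. Covariant equivalences are not respected by $\tau$, so \S\ref{COV SEC} builds a
second family, in which colors are forced rather than operations. Lastly,
\S\ref{COUNT SEC} assembles the results. The upper bounds proved there follow the
standard cardinality argument of Bousfield and Smith, and are included for
completeness.

\section{Preliminaries}

\subsection{Trees and dendroidal sets}

We use the conventions of \cite{MW07,BP20}; see also \cite[Ch.~3]{HM22}. Trees may
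have nullary vertices. We write $\eta$ both for the tree with no vertices and for the
presheaf it represents, $C_k$ for the corolla with $k$ leaves, and $V(T)$ for the set
of vertices of $T$. A map of trees is \emph{tall} if it sends the root to the root and
the leaves bijectively to the leaves. Every map factors as a tall map followed by an
outer face.

Let $X\in\dSet$. An element of $X(T)$ is a \emph{dendrex of shape $T$}. Dendrices of
shape $\eta$ are \emph{colors}, and dendrices of shape $C_k$ are \emph{corollas} of
$X$. Two dendrices are \emph{isomorphic} if they differ by an isomorphism of trees.

\begin{notation}
For $x\in X(T)$ and $v\in V(T)$, we write $x_v$ for the corolla of $X$ at $v$. The
\emph{composite} of $x$ is its restriction along a tall map from a corolla, which is
well defined up to isomorphism. If $T=\eta$ the composite is a degenerate corolla. If
$T$ has two vertices, then $x$ has three corollas as faces: its \emph{bottom} (at the
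root vertex), its \emph{top}, and its composite.
\end{notation}

To \emph{attach a dendrex} of shape $T$ is to take a pushout of
$\partial\Omega[T]\to\Omega[T]$. The attaching map is a compatible choice of dendrices
for the proper faces of $T$. Up to isomorphism, the pushout has exactly one new
nondegenerate dendrex. A pushout of the inner horn $\Lambda^e[T]\to\Omega[T]$ attaches
first a dendrex of shape $T/e$ and then one of shape $T$. We write $Sc[T]$ for the
Segal core, the union of the edges and vertices of $T$.

A monomorphism $X\to Y$ is \emph{normal} if $\mathrm{Aut}(T)$ acts freely on
$Y(T)\setminus X(T)$ for all $T$. The normal monomorphisms are generated by the
boundary inclusions. A dendroidal set is \emph{finite} if it has finitely many
nondegenerate dendrices, and it is then finitely presentable.

\subsection{Model structures}

In all model structures on $\dSet$ considered here the cofibrations are the normal
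monomorphisms. We use the following facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1}
In the operadic model structure \cite[\S2]{CM11}, the fibrant objects are those with
fillers for inner horns. A map between fibrant objects is a fibration iff it has the
right lifting property against inner horns and induces an isofibration of the
underlying homotopy categories. Inner horn inclusions are trivial cofibrations, and so
are the inclusions $Sc[T]\to\Omega[T]$ \cite[\S2]{CM13a}. The left adjoint
$\tau\colon\dSet\to\Op$ of the nerve sends trivial cofibrations to equivalences of
operads, i.e.\ to fully faithful and essentially surjective maps.
\item\label{M2}
The covariant model structure (\cite{Heu11}, \cite[Ch.~9]{HM22}) is a left Bousfield
localization of the operadic one, in which the \emph{leaf inclusions}
$\coprod_k\eta\to\Omega[C_k]$, $k\geq0$, are weak equivalences. Its fibrant objects are
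those with fillers for inner horns and leaf horns.
\item\label{M3}
The stable model structure \cite{BN14} is the left Bousfield localization of the
covariant one at the inclusion $\eta\amalg\eta\to\Omega[C_2]$ of the root and one leaf.
Its fibrant objects are those with fillers for all horns. It presents connective
spectra, and so is nontrivial.
\end{enumerate}

\begin{lemma}[{cf.\ \cite[\S7]{Dug01}}]\label{FILT LEM}
In each of the structures \eqref{THREE EQ}, the following classes of maps are closed
under filtered colimits: trivial fibrations, weak equivalences, and fibrations between
fibrant objects.
\end{lemma}

\begin{proof}
The first claim holds because boundary inclusions are maps of finite objects. For the
second, factor a levelwise weak equivalence of diagrams as a projective trivial
cofibration followed by a levelwise trivial fibration, and take colimits. For the
third, horns are finite, so fibrant objects are closed under filtered colimits. In a
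left Bousfield localization, a map between fibrant objects is a fibration iff it was
one before localizing. The conditions in \ref{M1} are preserved by filtered colimits.
\end{proof}

\begin{definition}\label{TEST DEF}
Let $(Q_p)_{p\in I}$ be trees indexed by an infinite set $I\subseteq\NN$, and write
\[
\sh(X)=\{p\in I : X(Q_p)\neq\emptyset\}.
\]
A \emph{test family} for a model structure on $\dSet$ consists of such trees and of a
non-invertible trivial cofibration $i_M$ for each infinite subset $M\subseteq I$,
subject to the following condition. Whenever a trivial cofibration $K\to L$ does not
have the left lifting property against $i_M$, the set $\sh(L)$ is a cofinite subset
of $M$.
\end{definition}

\begin{remark}\label{IMAGE REM}
For an inclusion $A\subseteq Y$, a lifting problem against $j\colon K\to L$ is a map
$f\colon L\to Y$ with $fj(K)\subseteq A$. It has a solution iff $\im f\subseteq A$.
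Since images are computed levelwise, one has $\sh(L)=\sh(\im f)\subseteq\sh(Y)$.
\end{remark}

\section{Necklaces and forced dendrices}\label{NECK SEC}

We first recall what we need from \cite[\S3]{BP20}. A \emph{necklace} is a planar inner
face $\n\colon J\to T$. Its \emph{beads} are the outer faces of $T$ that correspond to
the vertices of $J$. One writes $\Omega[\n]\subseteq\Omega[T]$ for the union of the
beads, with $\Omega[\n]=\eta$ if $T=\eta$. In particular $\Omega[\n]$ contains $Sc[T]$,
and equals it when $J=T$. A \emph{map of necklaces} is a map
$\Omega[\n]\to\Omega[\n']$. It extends uniquely to a map of trees $T\to T'$.

\begin{theorem}[{\cite[\S4]{BP20}}]\label{TAU THM}
The $k$-ary operations of $\tau X$ are the equivalence classes of triples consisting of
a necklace $\n\colon J\to T$, a tall map $C_k\to T$, and a map
$x\colon\Omega[\n]\to X$. The equivalence relation is generated by the maps of
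necklaces that commute with the maps from $C_k$ and to $X$. Composition is given by
grafting.
\end{theorem}

\begin{definition}
A \emph{weight} on $X\in\dSet$ is a function $w$ from the corollas of $X$ to a
commutative monoid, such that:
\begin{enumerate}
\item isomorphic corollas have the same weight, and degenerate corollas have weight $0$;
\item for every dendrex with two vertices, the weight of the composite is the sum of
the weights of the top and of the bottom.
\end{enumerate}
The weight of a necklace $x\colon\Omega[J\to T]\to X$ is $\sum_{v\in V(T)}w(x_v)$.
\end{definition}

\begin{lemma}\label{WEIGHT LEM}
The weight of a necklace depends only on the operation of $\tau X$ that it represents.
The resulting function on operations vanishes on identities and is additive under
composition.
\end{lemma}

\begin{proof}
Contracting one inner edge at a time shows that, for any dendrex $u\in X(S)$, the
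composite of $u$ has weight $\sum_{v\in V(S)}w(u_v)$.

Now let $\varphi\colon\Omega[\n]\to\Omega[\n']$ be a map as in Theorem \ref{TAU THM},
with $x=x'\varphi$. The associated map $T\to T'$ is tall, as it commutes with the tall
maps from $C_k$. For $v\in V(T)$, factor the restriction of this map to the corolla at
$v$ as a tall map followed by an outer face $T'_v\to T'$. That corolla is sent into
$\Omega[\n']$, which is a union of outer faces, so $T'_v$ lies in $\Omega[\n']$. Thus
$x'$ restricts to a dendrex of shape $T'_v$, whose composite is $x_v$. Since $T\to T'$
is tall, the sets $V(T'_v)$ partition $V(T')$. By the first paragraph, $x$ and $x'$
therefore have the same weight.

The last claim holds since identities are represented by necklaces with no vertices,
and grafting takes the disjoint union of the sets of vertices.
\end{proof}

The following is the key technical result for Theorem \ref{THMA}.

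\begin{proposition}\label{FORCE PROP}
Let $A\subseteq Y$ be dendroidal sets. Suppose that every nondegenerate dendrex of $Y$
with two vertices has nondegenerate top, bottom and composite. Let $j\colon K\to L$ be
a map such that $\tau j$ is an equivalence, and let $f\colon L\to Y$ satisfy
$fj(K)\subseteq A$.

If $\im f$ contains a nondegenerate corolla $b$ which is not in $A$, then $\im f$
contains a nondegenerate dendrex with two vertices whose composite is isomorphic to $b$.
\end{proposition}

\begin{proof}
Suppose that it does not. Consider the monoid $\{0,1,2\}$, with addition truncated
at $2$. For a corolla $x$ of $L$, set
\[
w(x)=\begin{cases}
0&\text{if $f(x)$ is degenerate,}\\
1&\text{if $f(x)$ is isomorphic to $b$,}\\
2&\text{otherwise.}
\end{cases}
\]
To see that $w$ is a weight, let $u$ be a dendrex of $L$ with two vertices. If $f(u)$
is degenerate, then one of its two vertices is degenerate, and its composite is
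isomorphic to the other vertex. If $f(u)$ is nondegenerate, then the top and bottom of
$u$ both have weight at least $1$, while by assumption its composite has weight $2$.
In both cases $w$ is additive on $u$.

By Lemma \ref{WEIGHT LEM}, $w$ extends to the operations of $\tau L$. The only
invertible element of the monoid is $0$, so isomorphisms in $\tau L$ have weight $0$.
Corollas coming from $K$ have weight $0$ or $2$, since $b$ is not in $A$. Hence so do
necklaces coming from $K$. As $\tau j$ is an equivalence, every operation of $\tau L$
is obtained from an operation of $\tau K$ by composing with isomorphisms at the inputs
and at the output. Thus no operation of $\tau L$ has weight $1$. This is a
contradiction, since some corolla of $L$ maps to $b$.
\end{proof}

\section{The operadic test family}\label{OPER SEC}

Throughout this section $I$ is the set of even integers $\geq2$, and $Q_p$ is the tree
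obtained by grafting a binary vertex onto one input of $C_p$. We fix an infinite subset
$M\subseteq I$.

We first build a sequence of trees that encodes $M$.

\begin{definition}\label{TREES DEF}
We define recursively vertices $v_n$, with output edge $e_n$ and set of input edges
$\inp(v_n)$, together with sets $U_n\subseteq\{e_0,\dots,e_{n-1}\}$. Start with
$U_0=\emptyset$. If
\[
|U_n|-1\in M\qquad\text{and}\qquad|U_n|>|U_k|\ \text{ for all }k<n,
\]
then $v_n$ is binary, and its inputs are the two elements of $U_n$ of smallest index.
Otherwise $v_n$ is nullary. In both cases
\[
U_{n+1}=\bigl(U_n\setminus\inp(v_n)\bigr)\cup\{e_n\}.
\]
We write $T_N$ for the tree with root edge $\rho$, a root vertex with inputs $U_N$, and
the further vertices $v_0,\dots,v_{N-1}$. Then $T_N$ is the inner face $T_{N+1}/e_N$,
and we set $P=\bigcup_N\Omega[T_N]$.
\end{definition}

\begin{remark}\label{STEPS REM}
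A nullary step raises $|U_n|$ by one and a binary step lowers it by one. Each binary
step is followed by at least two nullary steps, so $|U_n|\to\infty$. It follows that
$n\mapsto|U_{n+1}|$ is a bijection from $\{n: v_n\text{ is binary}\}$ to $M$. Moreover,
$e_n$ is never an input of $v_{n+1}$. Indeed, if $v_{n+1}$ is binary then
$|U_{n+1}|\geq3$, and $e_n$ is the element of $U_{n+1}$ of largest index.
\end{remark}

\begin{notation}\label{FACES NOT}
We write $R_n$ for the corolla with root $\rho$ and leaves $U_n$, and $R'_n$ for the
corolla with root $\rho$ and leaves $(U_{n+2}\setminus\{e_n\})\cup\inp(v_n)$. We write
$R\circ v_k$ for the tree obtained by grafting $v_k$ onto the leaf $e_k$ of $R$.

By Remark \ref{STEPS REM}, both $e_n$ and $e_{n+1}$ lie in $U_{n+2}$. We may thus form
the tree $F_n$ obtained by grafting both $v_n$ and $v_{n+1}$ onto $R_{n+2}$. It is an
outer face of $T_{n+2}$, with leaves $U_n$. It has four faces with two vertices:
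\begin{equation}\label{FFACES EQ}
\underbrace{R_{n+2}\circ v_{n+1}}_{\text{delete }v_n},\qquad
\underbrace{R_{n+1}\circ v_n}_{\text{contract }e_{n+1}},\qquad
\underbrace{R_{n+2}\circ v_n}_{\text{delete }v_{n+1}},\qquad
\underbrace{R'_n\circ v_{n+1}}_{\text{contract }e_n}.
\end{equation}
Its other proper faces are the corollas $R_{n+2}$, $R_{n+1}$, $R'_n$, $R_n$, the
corollas at $v_n$ and $v_{n+1}$, and the edges.
\end{notation}

\begin{example}
If $2\in M$, then $v_0,v_1,v_2,v_4$ are nullary and $v_3$ is binary. The trees $T_5$
and $F_3$ are as follows.
\[
\begin{tikzpicture}[grow=up,auto,level distance=2.3em,
every node/.style={font=\footnotesize,inner sep=2pt},
dummy/.style={circle,draw,inner sep=0pt,minimum size=1.6mm},
level 2/.style={sibling distance=3.6em},
level 3/.style={sibling distance=2.2em}]
\node at (0,0) [font=\normalsize] {$T_5$}
 child{node[dummy]{}
  child{node[dummy]{} edge from parent node[swap]{$e_4$}}
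  child{node[dummy]{}
   child{node[dummy]{} edge from parent node[swap]{$e_1$}}
   child{node[dummy]{} edge from parent node{$e_0$}}
   edge from parent node[swap,near end]{$e_3$}}
  child{node[dummy]{} edge from parent node{$e_2$}}
  edge from parent node[swap]{$\rho$}};
\node at (5,0) [font=\normalsize] {$F_3$}
 child{node[dummy]{}
  child{node[dummy]{} edge from parent node[swap]{$e_4$}}
  child{node[dummy]{}
   child{edge from parent node[swap]{$e_1$}}
   child{edge from parent node{$e_0$}}
   edge from parent node[swap,near end]{$e_3$}}
  child{edge from parent node{$e_2$}}
  edge from parent node[swap]{$\rho$}};
\end{tikzpicture}
\]
\end{example}

We now make \eqref{SQUARE EQ} precise.

\begin{definition}\label{LADDER DEF}
Let $S\subseteq P$ be the union of the edge $\rho$ and the corollas at the vertices
$v_n$. The dendroidal set $Y_M$ is obtained from $S$ by attaching the following
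dendrices. Here $n\geq0$, except that $y_n$ and $\beta_n$ are only present for
$n\geq1$.
\begin{enumerate}
\item Corollas $c_n$ and $y_n$ of shape $R_n$, and $z_n$ of shape $R'_n$, each attached
along its edges, which lie in $S$.
\item Dendrices with two vertices, as in the table.
\begin{equation}\label{TABLE EQ}
\begin{array}{c|c|c|c|c}
&\text{shape}&\text{bottom}&\text{top}&\text{composite}\\\hline
\alpha_n&R_{n+1}\circ v_n&c_{n+1}&v_n&c_n\\
\beta_n&R_{n+1}\circ v_n&y_{n+1}&v_n&y_n\\
\gamma_n&R_{n+1}\circ v_n&y_{n+1}&v_n&c_n\\
\delta_n&R_{n+2}\circ v_n&y_{n+2}&v_n&z_n\\
\varepsilon_n&R'_n\circ v_{n+1}&z_n&v_{n+1}&c_n
\end{array}
\end{equation}
\item Dendrices $\phi_n$ and $\psi_n$ of shape $F_n$ whose faces, in the order of
\eqref{FFACES EQ}, are
\[
\phi_n\colon\ (\beta_{n+1},\gamma_n,\delta_n,\varepsilon_n),
\qquad\qquad
\psi_n\colon\ (\gamma_{n+1},\alpha_n,\delta_n,\varepsilon_n).
\]
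\end{enumerate}
The faces in (iii) are compatible. On the corollas $R_{n+2},R_{n+1},R'_n,R_n$ they
restrict to $y_{n+2},y_{n+1},z_n,c_n$ in the case of $\phi_n$, and to
$y_{n+2},c_{n+1},z_n,c_n$ in the case of $\psi_n$. The remaining faces lie in $S$.

We write $A_M\subseteq Y_M$ for the union of $S$, the $c_n$ and the $\alpha_n$. Sending
each attached dendrex to its shape extends $S\subseteq P$ to a map
$\pi\colon Y_M\to P$.
\end{definition}

\begin{proposition}\label{LADDEREQ PROP}
The inclusion $A_M\to Y_M$ is an operadic trivial cofibration.
\end{proposition}

\begin{proof}
It is a normal monomorphism, being obtained by attaching dendrices. It thus suffices to
show that both $\pi$ and its restriction to $A_M$ are weak equivalences. We do this by
building finite stages of each from a Segal core. For $N\geq1$, let $S^N\subseteq S$ be
the union of $\rho$ and the corollas at $v_0,\dots,v_{N-1}$.

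Let $A^N$ consist of $S^N$, the $c_n$ with $n\leq N$, and the $\alpha_n$ with $n<N$.
The map $\pi$ identifies $S^N\cup c_N$ with $Sc[T_N]$. One obtains $A^N$ from
$S^N\cup c_N$ by attaching $\alpha_{N-1},\dots,\alpha_0$ in this order along their
inner horns, with $\alpha_n$ creating $c_n$. In the composite
\[
Sc[T_N]\longrightarrow A^N\xrightarrow{\ \pi\ }\Omega[T_N]
\]
both the first map and the composite are therefore weak equivalences, and so is the
second map.

Next, let $Y^N$ consist of $S^N$ and of
\[
y_n\ \ (n\leq N),\qquad
c_n,\beta_n,\gamma_n\ \ (n\leq N-1),\qquad
z_n,\alpha_n,\delta_n,\varepsilon_n,\phi_n,\psi_n\ \ (n\leq N-2).
\]
This time we start from $S^N\cup y_N\cong Sc[T_N]$. First attach $\gamma_{N-1}$ along
its inner horn, creating $c_{N-1}$. Then, for $n=N-2,\dots,0$ in turn, the dendrices
$y_{n+2}$ and $\gamma_{n+1}$ are present, and we attach:
\begin{itemize}
\item $\beta_{n+1}$, $\delta_n$, $\varepsilon_n$, in this order, along their inner
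horns, creating $y_{n+1}$, $z_n$, $c_n$ respectively;
\item $\phi_n$ along $\Lambda^{e_{n+1}}[F_n]$, creating $\gamma_n$;
\item $\psi_n$ along $\Lambda^{e_{n+1}}[F_n]$, creating $\alpha_n$.
\end{itemize}
The result is $Y^N$. As before, $\pi\colon Y^N\to\Omega[T_N]$ is a weak equivalence.

Since $A_M=\bigcup_NA^N$ and $Y_M=\bigcup_NY^N$, Lemma \ref{FILT LEM} finishes the
proof.
\end{proof}

\begin{lemma}\label{SHAPE LEM}
One has $\sh(Y_M)=M$. More precisely, each $p\in M$ occurs as the shape
$R_{n+1}\circ v_n\cong Q_p$ for exactly one $n$.
\end{lemma}

\begin{proof}
The trees $Q_p$ have no unary vertices, so dendrices of these shapes are nondegenerate.
As $S$ is a union of corollas, the nondegenerate dendrices of $Y_M$ with two vertices
are, up to isomorphism, those in \eqref{TABLE EQ}. We list the shapes there with a
binary top vertex.

Let $v_n$ be binary and $p=|U_{n+1}|\in M$. By Remark \ref{STEPS REM}, both $v_{n-1}$
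and $v_{n+1}$ are nullary. The shapes with top vertex $v_n$ are
\[
R_{n+1}\circ v_n,\qquad R_{n+2}\circ v_n,\qquad R'_{n-1}\circ v_n,
\]
and their root vertices have arities $p$, $p+1$ and $p-1$. Only the first of these is
even. The claim now follows from the bijection in Remark \ref{STEPS REM}.
\end{proof}

\begin{theorem}\label{OPTEST THM}
The inclusions $A_M\to Y_M$ form a test family for the operadic model structure.
\end{theorem}

\begin{proof}
They are trivial cofibrations by Proposition \ref{LADDEREQ PROP}, and are clearly not
invertible. Let $j\colon K\to L$ be a trivial cofibration, and let $f\colon L\to Y_M$
satisfy $fj(K)\subseteq A_M$ but $\im f\not\subseteq A_M$. By \ref{M1} and
\eqref{TABLE EQ}, the hypotheses of Proposition \ref{FORCE PROP} hold.

Every nondegenerate dendrex of $Y_M$ outside $A_M$ has some $y_n$ or $z_n$ as a face,
so $\im f$ contains one of these corollas. In \eqref{TABLE EQ}, the only dendrex with
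composite $z_n$ is $\delta_n$, and the only one with composite $y_n$ is $\beta_n$.
Proposition \ref{FORCE PROP} thus gives the implications
\[
z_n\in\im f\ \Rightarrow\ \delta_n\in\im f\ \Rightarrow\ y_{n+2}\in\im f,
\qquad\quad
y_n\in\im f\ \Rightarrow\ \beta_n\in\im f\ \Rightarrow\ y_{n+1}\in\im f.
\]
Hence $\im f$ contains $\beta_n$ for all large $n$. By Remark \ref{IMAGE REM} and
Lemma \ref{SHAPE LEM}, $\sh(L)$ is a cofinite subset of $M$.
\end{proof}

\begin{remark}
The construction relies on nullary vertices, which allow the arities $|U_n|$ to grow.
We do not determine the number of generators for the operadic model structure on open
dendroidal sets.
\end{remark}

\section{The covariant test family}\label{COV SEC}

In this section $I=\{5,6,7,\dots\}$ and $Q_p=C_p$, so that $\sh(X)$ records the arities
of the corollas of $X$. We fix an infinite subset $M=\{m_0<m_1<\cdots\}$ of $I$.

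In the covariant model structure a corolla behaves as a relation, stating that its root
is the sum of its leaves. We will use an infinite system of relations whose only
solution is zero, but in which the two relations that determine $x_n$ both mention
$x_{n+1}$.

\begin{notation}
Let $A=\Omega[C_0]$, and write $o$ for its unique color. Given a dendroidal set $X$
under $A$ and colors $b_1,\dots,b_m$ of $X$, we write $X\cup\langle b_1,\dots,b_m\rangle$
for the result of attaching a new corolla with root $o$ and leaves $b_1,\dots,b_m$. Up
to isomorphism under $X$, the order of the leaves does not matter.

For $B,B'$ under $X$, we write $B\sim_XB'$ if there are covariant trivial cofibrations
$B\to Z\leftarrow B'$ under $X$. Trivial cofibrations are stable under pushout. Hence
$\sim_X$ is an equivalence relation, and it is preserved by coproducts under $X$.
\end{notation}

The next lemma is a dendroidal form of a Tietze transformation.

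\begin{lemma}\label{MOVE LEM}
Suppose that $X$ contains a corolla $q$ with root $o$ and leaves $b_1,\dots,b_m$, where
$m\geq0$. Then, for all colors $d_1,\dots,d_k$ of $X$,
\[
X\cup\langle o,d_1,\dots,d_k\rangle\ \sim_X\
X\cup\langle b_1,\dots,b_m,d_1,\dots,d_k\rangle.
\]
\end{lemma}

\begin{proof}
Let $T$ be the tree obtained by grafting $C_m$ onto a leaf of $C_{k+1}$. Attach both
new corollas to $X$. Then attach a dendrex of shape $T$ with top $q$, with bottom the
first new corolla, and with composite the second. Call the result $Z$.

The inclusion of the left side into $Z$ is a pushout of $Sc[T]\to\Omega[T]$. The
inclusion of the right side is a pushout of $H\to\Omega[T]$, where $H$ is the union of
the top vertex and the inner face. Let $\ell$ be the coproduct of the leaves of $T$.
Each of $\ell\to Sc[T]$ and $\ell\to H$ is a composite of two pushouts of leaf
inclusions. By \ref{M1}, \ref{M2} and 2-out-of-3, $H\to\Omega[T]$ is a covariant
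trivial cofibration.
\end{proof}

\begin{definition}
Let $X_0$ be the coproduct of $A$ with colors $x_n,y_n$ for $n\geq0$. For
$E\subseteq\NN$, let $B_M(E)$ be obtained from $X_0$ by attaching, for each $n\in E$,
the two corollas
\[
r_n=\langle x_n,y_n,x_{n+1},o,\dots,o\rangle,\qquad
s_n=\langle x_n,y_n,x_{n+1},y_n,x_{n+1},o,\dots,o\rangle.
\]
The number of copies of $o$ is chosen so that both have arity $m_n$. We abbreviate
$B_M=B_M(\NN)$, and note that $\sh(B_M)=M$.
\end{definition}

\begin{proposition}\label{BM PROP}
\begin{enumerate}
\item The inclusion $A\to B_M$ is a covariant trivial cofibration.
\item For each $n$, the map $A\amalg\eta\amalg\eta\to B_M(\NN\setminus\{n\})$ given by
the colors $x_n,y_n$ is a stable trivial cofibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Both maps are normal monomorphisms. Applying Lemma \ref{MOVE LEM} with $q$ the nullary
corolla of $A$ deletes a leaf colored $o$. Together with two further applications of
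that lemma, this transforms the pair $(r_k,s_k)$ as follows, under $X_0$.
\begin{align*}
(r_k,s_k)
&\sim\bigl(\langle x_k,y_k,x_{k+1}\rangle,\ \langle x_k,y_k,x_{k+1},y_k,x_{k+1}\rangle\bigr)\\
&\sim\bigl(\langle x_k,y_k,x_{k+1}\rangle,\ \langle y_k,x_{k+1}\rangle\bigr)\\
&\sim\bigl(\langle x_k\rangle,\ \langle y_k,x_{k+1}\rangle\bigr)
\end{align*}
In the second step $q$ is the first corolla of the pair, and in the third step it is
the second. Taking coproducts under $X_0$ gives $B_M(E)\sim_{X_0}\bar B(E)$, where
$\bar B(E)$ is obtained from $X_0$ by attaching $\langle x_k\rangle$ and
$\langle y_k,x_{k+1}\rangle$ for all $k\in E$. It suffices to prove both claims
for $\bar B$.

Note also that the root inclusion $\eta\to\Omega[C_1]$ is a covariant trivial
cofibration. Indeed, both it and the leaf inclusion are sections of
$\Omega[C_1]\to\eta$.

For (i), work under the union of $X_0$ with all the $\langle x_k\rangle$. Using
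$q=\langle x_{k+1}\rangle$, we may replace each $\langle y_k,x_{k+1}\rangle$ by
$\langle y_k\rangle$. The result is obtained from $A$ by pushouts of the root inclusion
$\eta\to\Omega[C_1]$.

For (ii), start from $A$ and the colors $x_n,y_n$. For all $k\neq n$, add $x_k$ and
$\langle x_k\rangle$ by a pushout of the root inclusion. Then, for all $k\neq n$, add
$y_k$ and $\langle y_k,x_{k+1}\rangle$ by a pushout of the map in \ref{M3}. The result
is $\bar B(\NN\setminus\{n\})$.
\end{proof}

\begin{lemma}\label{NONTRIV LEM}
In a nontrivial left Bousfield localization of the covariant model structure, the map
$\emptyset\to\eta$ is not a weak equivalence.
\end{lemma}

\begin{proof}
Suppose that it is. The inclusion of the leaves of $T$ into $\Omega[T]$ is a covariant
equivalence, since it factors through $Sc[T]$ by pushouts of leaf inclusions. So
$\emptyset\to\Omega[T]$ is a weak equivalence for all $T$. Now $\partial\Omega[T]$ is
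built from $\emptyset$ by attaching dendrices with fewer vertices than $T$. By
induction, every boundary inclusion is a weak equivalence. Hence so is every
cofibration, and therefore every map.
\end{proof}

\begin{theorem}\label{COVTEST THM}
The inclusions $A\to B_M$ form a test family for the covariant model structure, and for
every nontrivial left Bousfield localization of the stable model structure.
\end{theorem}

\begin{proof}
By Proposition \ref{BM PROP}(i), they are non-invertible trivial cofibrations in all of
these structures. Covariant trivial cofibrations are stable ones, so it suffices to
check the condition of Definition \ref{TEST DEF} in a nontrivial localization of the
stable structure. Let $j\colon K\to L$ be a trivial cofibration there, and let
$f\colon L\to B_M$ satisfy $fj(K)\subseteq A$.

We claim that if $\im f$ contains a color $b\in\{x_n,y_n\}$, then it contains $r_n$ or
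$s_n$. Otherwise $f$ lands in $B_M(\NN\setminus\{n\})$. Let $B^+$ be obtained from
$B_M(\NN\setminus\{n\})$ by attaching a nullary corolla to the color in $\{x_n,y_n\}$
other than $b$. By Proposition \ref{BM PROP}(ii), the map
$A\amalg\eta\amalg\Omega[C_0]\to B^+$ is a weak equivalence. The map
$\emptyset\to\Omega[C_0]$ is a leaf inclusion, so $b\colon\eta\to B^+$ is a weak
equivalence as well. Choosing a color of $L$ over $b$ factors it as
\[
\eta\longrightarrow A\amalg_KL\longrightarrow B^+ .
\]
Both $\emptyset\to A$ and $A\to A\amalg_KL$ are trivial cofibrations. Thus, in the
homotopy category, $\eta$ is a retract of an initial object, and so is initial. This
contradicts Lemma \ref{NONTRIV LEM}, proving the claim.

Now suppose that $\im f\not\subseteq A$. Then $\im f$ contains some $x_n$ or $y_n$.
Both $r_n$ and $s_n$ have $x_{n+1}$ as a leaf, so the claim shows inductively that
$\im f$ contains a corolla of arity $m_k$ for every $k\geq n$. By Remark
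\ref{IMAGE REM}, $\sh(L)$ is a cofinite subset of $M$.
\end{proof}

\section{Counting generators}\label{COUNT SEC}

\begin{proposition}\label{LOWER PROP}
If a model structure on $\dSet$ has a test family, then each generating set $\J$ of
trivial cofibrations has at least $2^{\aleph_0}$ elements.
\end{proposition}

\begin{proof}
A map with the lifting property against itself is invertible, so no $i_M$ is a
fibration. For each $M$ we may therefore choose $j_M\in\J$ which does not lift against
$i_M$. The target of $j_M$ determines $M$ up to a finite set, so the function
$M\mapsto j_M$ has countable fibers. Its domain has cardinality $2^{\aleph_0}$.
\end{proof}

We turn to the upper bound, working in any one of the structures \eqref{THREE EQ}.

\begin{lemma}\label{COUNTABLE LEM}
Let $X\subseteq Y$ be a trivial cofibration. Every finite subobject of $Y$ is contained
in a countable subobject $L$ for which $X\cap L\to L$ is a trivial cofibration.
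\end{lemma}

\begin{proof}
For $L\subseteq Y$, write $u_L$ for the normal monomorphism $X\cap L\to L$. Functorial
factorizations give squares $u_L\to p_L$, natural in $L$, whose two components are
trivial cofibrations and in which $p_L\colon X_L\to Y_L$ is a fibration between fibrant
objects.

By Lemma \ref{FILT LEM}, the colimit $p$ of the $p_L$ over all finite $L$ is a
fibration. So the square $u_Y\to p$ has a diagonal filler. By finite presentability,
each finite $L$ lies in a finite $L'$ such that the square $u_L\to p_{L'}$ has a
filler. This filler defines a map $X_L\amalg_{X\cap L}L\to X_{L'}$ over $Y_{L'}$.

By 2-out-of-3, the map $X_L\amalg_{X\cap L}L\to Y_L$ is a weak equivalence. Factor it
as a trivial cofibration followed by a trivial fibration $q\colon Z\to Y_L$. Lifting
the former against $p_{L'}$ shows that the map of arrows $p_L\to p_{L'}$ factors
through $q$.

Starting from the given subobject $L_0$, put $L_{k+1}=L_k'$ and $L=\bigcup_kL_k$. Then
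$\colim_kp_{L_k}$ is also a sequential colimit of trivial fibrations, and so is a
trivial fibration. It receives a levelwise weak equivalence from $u_L$, by Lemma
\ref{FILT LEM}. Hence $u_L$ is a weak equivalence.
\end{proof}

\begin{proposition}[{cf.\ \cite[\S1]{Bek00}, \cite[Ch.~9]{HM22}}]\label{UPPER PROP}
In each of the structures \eqref{THREE EQ}, a set $\J$ of representatives for the
isomorphism classes of trivial cofibrations with countable target is generating. It has
at most $2^{\aleph_0}$ elements.
\end{proposition}

\begin{proof}
The bound holds because $\Omega$ has countably many maps, up to choosing a skeleton.

Let $q$ be a weak equivalence with the right lifting property against $\J$. Write
$q=pu$, with $u$ a trivial cofibration and $p$ a trivial fibration. Any square from a
boundary inclusion to $q$ lifts to a square to $u$. By Lemma \ref{COUNTABLE LEM} it
then factors through a member of $\J$, and so it has a filler. Thus $q$ is a trivial
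fibration.

By the small object argument, any trivial cofibration factors as a relative $\J$-cell
complex followed by such a map $q$. It is therefore a retract of a relative $\J$-cell
complex.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THMA} and \ref{THMB}]
The lower bounds follow from Proposition \ref{LOWER PROP}, applied to the test families
of Theorems \ref{OPTEST THM} and \ref{COVTEST THM}. The upper bounds are Proposition
\ref{UPPER PROP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORC}]
Give $\dSet$ the operadic model structure. Suppose that $\mathcal M$ is a locally
presentable model category with left Quillen functors $F\colon\dSet\to\mathcal M$ and
$U\colon\mathcal M\to\dSet$ such that $UF\cong\mathrm{id}$. Let $\J$ be a generating
set for $\mathcal M$. For each trivial cofibration $i$ of $\dSet$, the map $Fi$ is a
retract of a relative $\J$-cell complex. Hence $i\cong UFi$ is a retract of a relative
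$U\J$-cell complex. So $U\J$ is generating, and $|\J|\geq2^{\aleph_0}$ by Theorem
\ref{THMA}.

For complete dendroidal Segal spaces, let $F$ be the inclusion of the discrete objects.
Let $U$ be the realization functor sending $\Omega[T]\times\Delta[n]$ to the tensor
product of $\Omega[T]$ with the nerve of the contractible groupoid on $\{0,\dots,n\}$.
Both are left Quillen by \cite[\S4, \S6]{CM13a}.

For $\dSet^G$, let $F$ give the trivial action and let $U$ forget the action. We recall
the following from \cite{Per18}. The cofibrations are the maps whose underlying map is
normal. The fibrant objects are those with fillers for $G$-inner horns. The fibrations
between fibrant objects are the maps which lift against $G$-inner horns and induce
isofibrations on the homotopy categories of all fixed points.

In particular $F$ and $U$ preserve cofibrations. Moreover, $F$ sends inner horns to
$G$-inner horns, while $U$ sends $G$-inner horns to coproducts of generalized inner
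horns, which are inner anodyne \cite[\S5]{MW09}. The right adjoint of $F$ is
$X\mapsto X^G$. That of $U$ is $X\mapsto\prod_GX$, whose fixed points are powers of
$X$. Both right adjoints therefore preserve fibrations between fibrant objects, which
suffices by \cite[Prop.~7.15]{JT07}.
\end{proof}

We end with the smallest version of the construction in \S\ref{COV SEC}. It shows that
the horns fail to detect covariant and stable fibrations already among finite objects.

\begin{example}
Let $B$ be obtained from $A=\Omega[C_0]$ by adding colors $x,y$ and corollas
$\langle x,y\rangle$, $\langle x,y,y\rangle$. Lemma \ref{MOVE LEM} replaces the second
corolla by $\langle y\rangle$, and then the first by $\langle x\rangle$. So $A\to B$ is
a non-invertible covariant trivial cofibration, and is thus neither a covariant nor a
stable fibration.

Nevertheless, $A\to B$ has the right lifting property against every horn inclusion. A
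horn of a tree omits at most one edge, while every dendrex of $B$ outside $A$ whose
shape is not $\eta$ has at least two edges colored by $x$ or $y$.
\end{example}

\end{document}
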